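\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\An}{\mathbb A}
\newcommand{\Ch}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\sym}{{\mathrm{sym}}}
\newcommand{\der}{\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Broken ray tomography fails in a generic oval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth strictly convex planar domain is probed by rays which leave an open part $E$ of the boundary, reflect any number of times, and return to $E$. We ask whether integrals or travel times along these rays determine the medium. Both answers are negative for a generic domain when $E$ is a small neighborhood of finitely many points. The broken ray transform has an infinite dimensional kernel of smooth functions, and there are smooth nonconstant sound speeds whose rays return at exactly the same places, in the same directions and at the same times as those of the homogeneous medium.
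\end{abstract}

\maketitle

\section{Introduction}

Let a pulse of sound travel in a planar room $\Omega$ with reflecting walls. If the speed of sound is $e^{-\lambda(x)}$, the pulse follows geodesics of the metric $g_\lambda=e^{2\lambda}|\der x|^2$ between reflections. For a weak inhomogeneity $\lambda=\sigma f$ the travel time is
\begin{equation}
\operatorname{length}(\gamma)+\sigma\int_\gamma f\,\der s+O(\sigma^2),
\end{equation}
where $\gamma$ is the unperturbed billiard trajectory. The same integral governs the loss of intensity in a medium with attenuation $f$.

Sources and receivers occupy an open set $E\subset\partial\Omega$, the \emph{set of tomography}. A \emph{broken ray} is a billiard trajectory with both ends in $E$, and the \emph{broken ray transform} of $f$ consists of its integrals over all Euclidean broken rays. The \emph{travel time data} of $\lambda$ tell, for each point of $E$ and each inward direction, whether the $g_\lambda$-trajectory comes back to $E$, and if so, where, in which direction, at what time and after how many reflections.

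We ask two questions. Does the broken ray transform determine $f$? Do the travel time data determine $\lambda$? The first was posed by Ilmavirta~\cite{I13}, motivated by the work of Kenig and Salo~\cite{KS} on the Calder\'on problem with partial data. The second is the nonlinear problem behind it.

For $E=\partial\Omega$ the answers are positive, by Radon's theorem and, for simple metrics, by that of Mukhometov~\cite{Mu}. For arbitrary open $E$, Ilmavirta proved injectivity in the disk for functions quasianalytic in the angle, and in every strictly convex domain for quasianalytic functions~\cite{I13}; see also~\cite{dHI}. There are further positive results for flat and conical mirrors~\cite{Hu,I15} and for convex obstacles~\cite{Es,IS}. A survey is given in~\cite{JR}. The counterexamples of~\cite{I15} use reflecting tubes or, for periodic rays, the symmetry of the disk.

A strictly convex wall focuses rays and creates conjugate points. Singularities can then cancel, as shown by Monard, Stefanov and Uhlmann~\cite{MSU} for geodesics and by Zhang~\cite{Zh} for broken rays. This is the earlier work closest to ours. It produces singular functions with smooth data, which means instability but does not decide uniqueness. We show that the cancellation can be made exact, even in the nonlinear problem.

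An \emph{oval} is a bounded convex planar domain whose boundary is smooth and has curvature $K>0$. Ovals form a Baire space with the $C^\infty$ topology of support functions, and \emph{generic} means belonging to a residual subset. A smooth function is \emph{flat} if it vanishes to infinite order at the boundary.

\begin{theorem}
\label{thm:lin}
Fix a finite nonempty set of unit vectors, and for an oval $\Omega$ let $P$ be the set of boundary points with these outer normals. For a generic oval there are an open set of tomography $E\supset P$ and an infinite dimensional space $F\subset C^\infty(\bar\Omega)$ of flat functions whose broken ray transforms vanish.
\end{theorem}

\begin{theorem}
\label{thm:nonlin}
In theorem~\ref{thm:lin} one can choose $E$ and $F$ so that the following holds. For each $f\in F$ and all small $\sigma>0$ there is a flat $\lambda_\sigma\in C^\infty(\bar\Omega)$ with the same travel time data as $\lambda=0$, and $\lambda_\sigma/\sigma\to f$ in $C^\infty(\bar\Omega)$ as $\sigma\to0$.
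\end{theorem}

A nonzero flat function is not harmonic, so for $f\neq0$ these metrics have nonzero Gaussian curvature somewhere. The invisibility is therefore not due to a change of coordinates. The proof also controls the trajectories which never meet $E$.

\begin{corollary}
\label{cor:length}
A generic oval carries conformal metrics, arbitrarily $C^\infty$ close to the Euclidean one and not isometric to it, whose billiard maps are smoothly conjugate to the Euclidean billiard map, with equal lengths for all corresponding periodic trajectories.
\end{corollary}

The set $P$ may be as dense in the boundary as one likes, and every point of $\Omega$ lies on infinitely many broken rays. No symmetry or integrability is used. What we need is the focusing condition of definition~\ref{def:foc}. It is generic, but the disk does not satisfy it, and we claim nothing about the disk itself. We have no estimate for the size of $E$.

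The passage from theorem~\ref{thm:lin} to theorem~\ref{thm:nonlin} is modelled on Guillemin's construction of Zoll metrics~\cite{Gu}. For recent flexibility results on round spheres and spheres of revolution, see~\cite{Ent,AM}. Three difficulties are specific to our problem. The background dynamics is unknown. Some short broken rays do not focus, and the perturbation must avoid them. Finally, rays creeping along the wall cause a loss of derivatives which the usual $C^s$ norms cannot absorb.

Section~\ref{sec:prel} contains the formalism and the proof that focusing is generic. In section~\ref{sec:int} we invert the X-ray transform on wave packets and on slowly varying data near the wall. These tools give a right inverse of the linearized problem in section~\ref{sec:tools}. Theorem~\ref{thm:lin} is proven in section~\ref{sec:lin}, and theorem~\ref{thm:nonlin} and its corollary in section~\ref{sec:nonlin}.

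\section{Preliminaries}
\label{sec:prel}

\subsection{Formalism for broken rays in an oval}

We parametrize $\partial\Omega$ by counterclockwise arc length. The oriented chords $c=(a,b)$, $a\neq b$, form the interior $\Ch$ of a compact annulus $\bar\Ch$. Reversal of chords exchanges its two boundary circles. We write $w^\sym(a,b)=\frac12(w(a,b)+w(b,a))$.

Throughout, $\lambda$ is flat and small. Thus $g_\lambda$ is simple, and $c$ also denotes the geodesic from $a$ to $b$. Let $\ell_\lambda(c)$ be its length. Its initial and final \emph{vertices}
\[
\iota_\lambda(c)=(a,-\partial_a\ell_\lambda),\qquad \kappa_\lambda(c)=(b,\partial_b\ell_\lambda)
\]
record position and tangential velocity. Both maps are diffeomorphisms from $\Ch$ onto $\An=\{(a,\zeta):a\in\partial\Omega,\ |\zeta|<1\}$, and $T_\lambda=\iota_\lambda^{-1}\circ\kappa_\lambda$ sends a chord to the next one.

For a function $h$ on $\Omega$, or on the space $\Omega\times S^1$ of positions $x$ and direction angles $\theta$, let $I_\lambda h(c)$ be its integral over $c$ with respect to $g_\lambda$-length. For a function $w$ on $\Ch$, let $w^\sharp(x,\theta)$ be its value on the chord through $(x,\theta)$. Our main object is
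\begin{equation}
\D_\lambda(u,f)=I_\lambda f-(u\circ\kappa_\lambda-u\circ\iota_\lambda),
\end{equation}
where $f$ is a function on $\Omega$ and $u$ is a function on $\An$ which is odd in $\zeta$. The result is a symmetric function on $\Ch$. If $\D_0(u,f)=0$ and $u$ vanishes over $E$, then the integral of $f$ over each broken ray telescopes to zero.

For any $q$ on $\Ch$ we have
\begin{equation}
\label{eq:qu}
(q\circ T_\lambda-q)^\sym=u\circ\kappa_\lambda-u\circ\iota_\lambda,\qquad u=\text{the odd part of }q\circ\iota_\lambda^{-1}.
\end{equation}
If $q=\sum_{i=1}^jw\circ T_\lambda^{-i}$, then $q\circ T_\lambda-q=w-w\circ T_\lambda^{-j}$, and there is a similar formula for $j<0$. So modulo the range of $\D_\lambda$ we may \emph{move} $w$ along trajectories. The function $u$ used for this lives on the vertices crossed by the move and on their reverses.

Near the circle of short counterclockwise chords there are smooth coordinates $(\xi,\eta)$ on $\bar\Ch$, due to Lazutkin~\cite{La}, with $\xi=\xi(a)$, $\eta\simeq\ell_0$ and
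\begin{equation}
\label{eq:laz}
T_0(\xi,\eta)=(\xi+\eta+O(\eta^3),\ \eta+O(\eta^4)).
\end{equation}
A trajectory with one very short chord therefore goes around the table in both directions with chords of comparable length. In particular, infinite trajectories have infinite length.

\subsection{Focusing}

In this and the next subsection $\lambda=0$. A \emph{Jacobi field} along a trajectory is a continuous function $J\not\equiv0$ of arc length which is affine on chords and satisfies
\begin{equation}
\label{eq:mirror}
J'_+-J'_-=-2KJ/\sin\beta
\end{equation}
at each reflection, where $\beta$ is the angle with the wall. Every zero of $J$ is simple.

\begin{lemma}
\label{lma:jac}
\begin{enumerate}
\item If $S$ is a real function near $c\in\Ch$ with $\der S(c)\neq0$, then the function equal to $(-1)^j\partial_\theta(S\circ T_0^{-j})^\sharp$ on $T_0^jc$ is a Jacobi field.
\item On a half-infinite trajectory every Jacobi field has infinitely many zeros.
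\item On three consecutive sufficiently short chords every Jacobi field has a zero in the open set $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $S_-$ and $S_+$ be the functions $(-1)^j(S\circ T_0^{-j})^\sharp$ before and after a reflection, and let $v=e^{i\theta}$. Differentiating $v\cdot\nabla S_\pm=0$ in $\theta$ gives $\nabla S_\pm=-J'v^\perp$, which is constant along the chord. If $\varphi(a)$ is the angle of the tangent, then $S_+(a,2\varphi(a)-\theta)=-S_-(a,\theta)$. The $\theta$-derivative of this identity gives continuity of $J$, and the $a$-derivative gives~\eqref{eq:mirror}.

(2) A Jacobi field which is positive on a half-line is concave there, hence nondecreasing. Then $J'$ drops by a fixed amount at each reflection, a contradiction.

(3) Short chords have length $(2+o(1))\sin\beta/K$. In the limit, the values at the vertices satisfy $J_{j+1}+2J_j+J_{j-1}=0$, so $(-1)^jJ_j$ is a nonzero affine sequence. Among four consecutive terms, two neighbors have the same strict sign. Then $J$ changes sign inside the chord between them, and this persists near the limit.
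\end{proof}

A \emph{link} is a maximal piece of trajectory without intermediate reflections at points of $P$. It may be infinite in one or both directions. Each chord lies on exactly one link.

\begin{definition}
\label{def:foc}
The pair $(\Omega,P)$ is \emph{focusing} if there are $\delta>0$ and a finite set $\mathcal N$ of finite links, closed under reversal, with the following properties. Here $L$ is the union of $P$ and the traces of the links in $\mathcal N$.
\begin{enumerate}
\item No periodic trajectory is a concatenation of links in $\mathcal N$.
\item On each link not in $\mathcal N$, every Jacobi field vanishes at some point $x\in\Omega$ with $\dist(x,L)>\delta$.
\end{enumerate}
\end{definition}

In the disk, a link along a diameter carries a Jacobi field without interior zeros and is part of a periodic trajectory. This is why the disk is excluded.

\subsection{Generic ovals are focusing}

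\begin{proposition}
\label{prop:gen}
With $P$ as in theorem~\ref{thm:lin}, the pair $(\Omega,P)$ is focusing for a generic oval.
\end{proposition}
\begin{proof}
Perturbing the support function near a point while keeping its $1$-jet there changes the curvature at that point, but not the point or its tangent. We call this \emph{bending}. It can be done without changing a given finite collection of finite trajectories. For times $s_1<s_2$ on a trajectory, let $\Delta(s_1,s_2)=J(s_2)$, where $J(s_1)=0$ and $J'(s_1)=1$. If $s_1,s_2$ are consecutive zeros of $J$, there is a reflection point $x$ between them, and variation of constants in~\eqref{eq:mirror} gives
\begin{equation}
\label{eq:sturm}
\frac{\partial\Delta(s_1,s_2)}{\partial K(x)}=-\frac1{|J'(s_2)|}\sum\frac{2J(s)^2}{\sin\beta}<0.
\end{equation}
The sum is over the visits $s\in(s_1,s_2)$ to $x$.

Call a finite trajectory with both ends in $P$ a \emph{connection}. Call a time on a trajectory \emph{marked} if the trajectory is then on the boundary or crosses a chord of some connection transversally. We claim that the following properties are generic.
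\begin{itemize}
\item[(a)] Periodic trajectories are nondegenerate and avoid $P$.
\item[(b)] For each $n$, any two boundary points are joined by finitely many trajectories with $n$ chords. The ends of a connection are not conjugate.
\item[(c)] On a connection or a periodic trajectory, two consecutive zeros of a Jacobi field are never both marked.
\item[(d)] On a nonperiodic half-infinite trajectory, every Jacobi field has an unmarked zero.
\end{itemize}

Generic nondegeneracy of periodic trajectories is a theorem of Petkov and Stojanov~\cite{PS}; see also~\cite{DOP}. For a bounded number of chords it is an open condition and leaves finitely many trajectories. A small rotation of the oval moves them off $P$. This gives (a).

In an analytic oval, the $n$th reflection point is a nonconstant analytic function of the initial angle $\beta\in[0,\pi]$. By compactness, some $\beta$-derivative of bounded positive order is nonzero at every initial condition. This persists for nearby smooth ovals. By Rolle's theorem it gives a locally uniform bound for the number of $n$-chord trajectories between two points. In any small open set of such ovals, take one with the largest number of $n$-chord connections. For each connection, $\Delta$ between its ends is a polynomial in the curvatures, and it is positive when these vanish. Bending makes all these numbers nonzero, and by maximality creates no new connection. The resulting property is open, which proves (b).

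By (a) and (b), connections and periodic trajectories fall into countably many branches depending smoothly on $\Omega$. Fix the branches and the numbers of the chords and vertices involved. A failure of (c) is then one equation $\Delta=0$ for $\Omega$. It has nonzero derivative by~\eqref{eq:sturm}, so it defines a nowhere dense set.

Suppose that $J$ violates (d). The set of reflection points at which $J\neq0$ is infinite. Otherwise, since $J$ does not vanish at two consecutive vertices, the trajectory would consist of pieces with one or two chords joining points of a finite set, and by (b) it would be periodic. So there are three intervals between consecutive zeros, each containing a reflection point not visited in the earlier ones. Once the combinatorial data are fixed, we get three equations $\Delta=0$ for $\Omega$ and the initial chord. By~\eqref{eq:sturm} their Jacobian with respect to three bendings is triangular and invertible. The initial chord has only two parameters. Hence, locally, the ovals admitting a solution meet every translate of this space of bendings in a null set, and form a meagre set. A countable union gives (d).

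Now assume (a)--(d). By lemma~\ref{lma:jac} and compactness there is $n_0$ such that every Jacobi field has two zeros on any $n_0$ consecutive chords. Let $\mathcal N$ consist of the links with fewer than $n_0$ chords. It is finite by (b), and condition~(1) follows from (a). By (c), every Jacobi field on a periodic trajectory or on another finite link has a zero in $\Omega\setminus L$. By (d) the same holds on any nonperiodic half-infinite trajectory, because a tail of it has no chord in common with $\mathcal N$.

It remains to find $\delta$. Choose a closed arc disjoint from $L$ in each component of $\partial\Omega\setminus P$. A link containing a very short chord runs along one of these arcs, where lemma~\ref{lma:jac}(3) applies. The other chords form a compact set, and interior zeros are stable. So there are $n_1$ and $\delta$ such that every Jacobi field on $n_1$ consecutive chords starting in this set has a zero as in~(2). Only finitely many links have fewer than $n_1$ chords, and for those outside $\mathcal N$ we decrease $\delta$.
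\end{proof}

From now on $(\Omega,P)$ is any focusing pair. We put $\Omega_\delta=\{x\in\bar\Omega:\dist(x,L)\geq\delta\}$, with $\delta$ so small that every component of $\partial\Omega\setminus P$ has points at distance greater than $\delta$ from $L$.

\subsection{Flat functions and tame estimates}

Define a weight $\varrho$ as $\ell_0$ on $\Ch$, as $(1-\zeta^2)^{1/2}$ on $\An$, and as the square root of a smooth boundary defining function on $\Omega$ and $\Omega\times S^1$. The maps $\iota_\lambda$, $\kappa_\lambda$, $T_\lambda$ preserve $\varrho$ up to bounded factors, and $\varrho(x)\lesssim\varrho(c)$ for $x\in c$. For a large integer $M$ we equip flat functions on these spaces with the norms
\begin{equation}
\|v\|_s=\|v\|_{C^s}+\sup\varrho^{-Ms}|v|,\qquad s=0,1,\dots
\end{equation}
They obey the usual interpolation inequalities, and $\|\cdot\|_{s+1}$-bounded sets are precompact for $\|\cdot\|_s$. Interpolation on balls of radius $\simeq\varrho^M$ gives
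\begin{equation}
\label{eq:decay}
|\nabla^jv|\lesssim\varrho^{M(s-j)}\|v\|_s,\qquad j\leq s.
\end{equation}

The letter $d$ denotes an integer which may grow from line to line, but \emph{never depends on $M$ or on the order of the norm being estimated}. We always assume that $\|\lambda\|_d$ is small, and write
\[
s^+=s+d+\lceil ds/M\rceil .
\]
Implicit constants may depend on $M$ and on the order, but not on $\lambda$ or on frequencies and scales. A family of linear operators $A_\lambda$ is \emph{tame}, respectively \emph{smoothing}, if for all $s$
\[
\|A_\lambda e\|_s\lesssim\|e\|_{s^+}+\|\lambda\|_{s^+}\|e\|_d,
\quad\text{respectively}\quad
\|A_\lambda e\|_s\lesssim(1+\|\lambda\|_{s^+})\|e\|_d .
\]
Compositions of tame operators are tame. The heavy weight makes it harmless to lose a fixed power of $\varrho$ with each derivative:

\begin{lemma}
\label{lma:crit}
If $|v|\leq B\varrho^{Mk}$ and $|\nabla^kv|\leq B\varrho^{-d(k+1)}$ for $k=s^+$, then $\|v\|_s\lesssim B$.
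\end{lemma}
\begin{proof}
Interpolation on balls of radius $\simeq\varrho^{M+d}$ gives $|\nabla^jv|\lesssim B\varrho^{Mk-(M+d)j-d}$. The exponent is nonnegative for $j\leq s$.
\end{proof}

We use the classical fact that products, compositions, inverses, and solutions of ordinary differential equations and of nondegenerate implicit equations obey $C^k$ estimates which are linear in the highest norm when low norms are bounded~\cite[Part~II]{Ha}. The exit time $\tau$ of a geodesic $\gamma$ starting at the boundary solves $\varrho^2(\gamma(\tau))/\tau=0$, and this equation is nondegenerate up to tangency because $K>0$. Hence $\ell_\lambda$, $T_\lambda^{\pm1}$ and the geodesics parametrized by $[0,1]$ are smooth on $\bar\Ch$, with $C^k$ norms $\lesssim1+\|\lambda\|_{k+d}$. They agree with the Euclidean ones to infinite order at $\partial\bar\Ch$. The maps $\iota_\lambda^{-1}$ and $\kappa_\lambda^{-1}$ obey the same bounds with an extra factor $\varrho^{-2k}$, which comes from $\beta=\arccos\zeta$. By lemma~\ref{lma:crit}, $I_\lambda$ and composition with each of these diffeomorphisms are tame.

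\section{Integral transforms}
\label{sec:int}

\subsection{Coordinates for short chords}

On a bounded number of turns the error terms in~\eqref{eq:laz} can be removed; compare~\cite{Gl}. We lift $\xi$ to $\R$ and restrict it to three periods.

\begin{lemma}
\label{lma:coord}
For small $\eta$ there are coordinates $(t,y)$, depending on $\lambda$, in which
\[
T_\lambda(t,y)=(t+y,y).
\]
As functions of $(\xi,\log\eta)$, both $\eta^{-2}(t-\xi)$ and $\eta^{-2}\log(y/\eta)$ have $C^k$ norms $\lesssim1+\|\lambda\|_{k+d}$. On a band $\eta\simeq\eps$ they differ in $C^2$ from their values for $\lambda=0$ by $\lesssim\eps^{-d}\|\lambda\|_{C^d(\{\varrho\leq C\eps\})}$.
\end{lemma}
\begin{proof}
The map $T_\lambda$ also has the form~\eqref{eq:laz}. In the variables $(\xi,\log\eta)$ on the band, $T_\lambda^{-1}=\mathrm{id}+\eps W$ with $\|W\|_{C^k}\lesssim1+\|\lambda\|_{k+d}$. The first derivatives of $T_\lambda^{-j}$ are therefore bounded for $j\lesssim1/\eps$. The numbers $n_j=\|\nabla T_\lambda^{-j}\|_{C^{k-1}}$ then satisfy
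\[
n_{j+1}\leq(1+C\eps)n_j+C\eps\|W\|_{C^k},
\]
so $n_j\lesssim1+\|\lambda\|_{k+d}$ for these $j$.

Let $\psi(\xi)$ equal one on a neighborhood of our interval and vanish further to the left. Put $\Sigma v=\sum_{j\geq1}(\psi v)\circ T_\lambda^{-j}$. Then $(\Sigma v)\circ T_\lambda-\Sigma v=v$ on the interval, and the sum has $O(1/\eps)$ terms. The functions
\[
y=\eta-\Sigma(\eta\circ T_\lambda-\eta),\qquad t=\xi-\Sigma(\xi\circ T_\lambda-\xi-y)
\]
have the stated properties. For the last one, note that only geodesics in $\{\varrho\leq C\eps\}$ occur, and apply the same recursion to $T_\lambda^{-j}-T_0^{-j}$.
\end{proof}

\subsection{Wave packets}

We use two kinds of oscillating functions $w$ on $\Ch$, each with a scale $\eps$ and a frequency $\mu\geq\eps^{-1/8}$.

An \emph{interior packet} has $\eps=1$ and is of the form $w=(Ae^{i\mu S})\circ T_\lambda^{-j}$. Here $j$ is fixed, and $A$ and the real phase $S$ range in bounded subsets of $C^\infty$. The support of $A$ lies in a sufficiently small neighborhood of a chord $c$. There $\der S$ is sufficiently close to a fixed covector whose Jacobi field vanishes on $T_0^jc$ at a point $x\in\Omega$ with $\dist(x,L)>\delta$.

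A \emph{grazing packet} has small $\eps$ and is of the form
\[
w=A(t,y)\exp i(2\pi nt/y+m\log y),\qquad\mu=|n|/\eps+|m|.
\]
Here $A$ is bounded in $C^\infty$ as a function of $(t,\log y)$. It is supported in a rectangle on which $|\log(y/\eps)|\leq1$, $|m-2\pi nt/y|\gtrsim\mu$, and all chords lie in $\Omega_\delta$.

\begin{lemma}
\label{lma:packet}
Let $w$ be a packet and $H=\mu+\eps^{-M}$. Then $w^\sym=I_\lambda f+I_\lambda h$, where $f(x)$ and $h(x,\theta)$ are supported over $\Omega_\delta$ and
\[
\|f\|_s\lesssim H^{s^+}+H^d\|\lambda\|_{s^+},\qquad\|h\|_s\lesssim H^d(1+\|\lambda\|_{s^+}).
\]
If $\lambda=0$, then $\|h\|_s=O(H^{-\infty})$.
\end{lemma}
\begin{proof}
Write $w^\sharp=\tilde Ae^{i\mu\tilde S}$. We first describe the geometry. For an interior packet choose $\chi\in C_c^\infty(\Omega)$, supported in $\Omega_\delta$ and equal to one near the focus $x$. By lemma~\ref{lma:jac}(1), $\partial_\theta\tilde S$ is bounded away from zero over $\supp\der\chi$, with opposite signs before and after the focus. In this case put $(z,\Theta)=(x,\theta)$.

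For a grazing packet, use tangent and normal axes at a boundary point and rescale by $x=(\eps z_1,\eps^2z_2)$, $\theta=\eps\Theta$. With time rescaled as well, the geodesic equations become
\[
z_1'=\cos\eps\Theta,\qquad z_2'=\eps^{-1}\sin\eps\Theta,\qquad\Theta'=\nabla\lambda\cdot v^\perp .
\]
As $\eps\to0$ the domain tends to $\{z_2>Kz_1^2/2\}$ and the geodesics tend to lines, which cross this parabola uniformly transversally. The chord through $z$ with slope $\Theta$ has width
\[
2K^{-1}\big((\Theta-Kz_1)^2+2Kz_2-K^2z_1^2\big)^{1/2}.
\]
So in the limit $\partial_\Theta\log y$ vanishes only at the midpoint of the chord, where it changes sign. Since $\partial_\Theta t=O(\eps)$,
\[
\mu\,\partial_\Theta\tilde S=(m-2\pi nt/y)\,\partial_\Theta\log y+O(\eps\mu).
\]
Let $\chi$ be a function of $\varrho/\eps$ which vanishes near zero and equals one beyond a small constant. Then $\supp\der\chi$ meets the chords only near their ends. Again $\partial_\Theta\tilde S$ is bounded away from zero there, with opposite signs at the two ends.

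In both cases $\tilde A$ and $\der\tilde S$ have $C^k$ norms $\lesssim1+\|\lambda\|_{k+d}$ in the variables $(z,\Theta)$. Over a neighborhood of $\supp\der\chi$ we split $w^\sharp=w_++w_-$ according to the sign of $\partial_\Theta\tilde S$.

Let $X$ be the geodesic vector field, and let $\Pi_\pm$ project onto the odd positive and odd negative Fourier modes in $\theta$. The field $X$ shifts modes by $\pm1$~\cite{GK} and annihilates the odd part of $w^\sharp$. Hence $X\Pi_+w^\sharp=-X\Pi_-w^\sharp$ has only the zero mode; this is a form of the commutator formula of Pestov and Uhlmann~\cite{PU}. Put
\[
f=\chi X\Pi_+w^\sharp,\qquad h=(X\chi)(\Pi_+w_--\Pi_-w_+).
\]
Integration by parts along chords gives
\[
I_\lambda f+I_\lambda h=-I_\lambda\big((X\chi)(\Pi_++\Pi_-)w_+\big)=-\big(I_\lambda((X\chi)w_+)\big)^\sym=\pm w^\sym .
\]
The second equality holds because $X\chi$ is odd. The third holds because $\chi$ changes by exactly one along the part of the chord carrying $w_+$. We change the signs of $f$ and $h$ if necessary.

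Both functions are supported where $\varrho\simeq\eps$. Direct differentiation gives $|f|\lesssim H^d$ and $|\nabla^kf|\lesssim\eps^{-d(k+1)}(\mu^{k+d}+\mu^d\|\lambda\|_{k+d})$, so lemma~\ref{lma:crit} gives the bound for $f$.

The $l$th Fourier coefficient occurring in $h$ is an integral in $\Theta$ with phase $\mu\tilde S-l\eps\Theta$. The derivatives of these two terms have the same sign, so their sum has size $\gtrsim\tau=\mu+\eps|l|$. Apply $j$ derivatives in $z$. A term in which they produce $\tau^i$ carries $j-i$ derivatives on $\tilde A$ and $\der\tilde S$; integrate it by parts $i+N$ times. The coefficient thus has $C^j$ norm
\[
\lesssim\eps\,\tau^{-N}(1+\|\lambda\|_{j+N+d}).
\]
Each $\theta$-derivative of the series costs $|l|\leq\tau/\eps$ and is compensated by raising $N$ by one. Summing over $l$, we get
\[
|\nabla^kh|\lesssim\eps^{-d(k+1)}(1+\|\lambda\|_{k+d}).
\]
For $\lambda=0$ we may take $N$ as large as we like. Since $\mu\geq\eps^{-1/8}$, the corresponding function $h_0$ is $O(H^{-\infty})$ in every norm. Finally, lemma~\ref{lma:coord}, the geodesic equations and~\eqref{eq:decay} give
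\[
|h-h_0|\lesssim H^d\|\lambda\|_{C^d(\{\varrho\leq C\eps\})}\lesssim H^d\eps^{Mk}\|\lambda\|_{k+d}.
\]
Lemma~\ref{lma:crit} now gives the bound for $h$.
\end{proof}

\subsection{The Abel transform}

Slowly varying functions of $y$ alone are not sums of packets. They correspond to the radial part in the disk, and as in~\cite{I13} they are governed by an Abel transform. We use it in the form
\[
\mathcal Ag(y)=y\int_0^{\pi/2}g(y\sin\vartheta)\sin\vartheta\,\der\vartheta,
\qquad
\mathcal A^{-1}v(\varrho)=\frac2{\pi\varrho}\int_0^{\pi/2}(yv)'(\varrho\sin\vartheta)\sin\vartheta\,\der\vartheta.
\]
Take $\psi_j(y)=\psi(j+\log y)$ with $\psi\in C_c^\infty(-1,1)$ and $\sum_j\psi_j^2=1$. Expanding $\psi_jv$ in a Fourier series in $\log y$ gives
\begin{equation}
\label{eq:expand}
v=\sum_{j,m}v_{jm}\psi_j(y)y^{im}.
\end{equation}
Fix a large $j_0$ and put $y_0=e^{1-j_0}$. For $v$ on $(0,y_0]$, let $\mathcal Pv$ be the sum of the terms with $j\geq j_0$ and $|m|<e^{j/8}$. Write $[v]_N=\sup y^{-N}|v|$.

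\begin{lemma}
\label{lma:abel}
Fix a small neighborhood of a boundary point, and let $j_0$ be large enough. For each flat function $\phi$ on $(0,y_0]$ there are a function $v$ and a flat $f$ supported in this neighborhood, both linear in $\phi$, such that
\[
\phi(y)-\int I_\lambda f(t,y)\,\der t=v(y)-\mathcal Pv(y).
\]
The integral is over one lift of the neighborhood. Moreover $[v]_N\lesssim[\phi]_N$ for $N\geq0$, $\|f\|_s\lesssim[\phi]_{M(s+1)}$, and $|f|\lesssim\varrho^{-5/4}[\phi]_0$.
\end{lemma}
\begin{proof}
Along a short geodesic of length $\ell$, parametrized by $\tau\in[0,1]$, the distance to the boundary is $\frac12K\ell^2\tau(1-\tau)(1+O(\ell))$. We may thus normalize the boundary defining function so that $\varrho=2y\sqrt{\tau(1-\tau)}\,(1+O(y))$ on it. For a given $v$ put
\[
f=\omega(x)g(\varrho(x)),\qquad g=\mathcal A^{-1}\mathcal Pv,
\]
where $\omega$ is a bump function with $\int I_\lambda\omega\,\der t=y+O(y^2)$. We have $|(y\partial_y)^k\mathcal Pv|\lesssim y^{N-(k+1)/8}[v]_N$, and so
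\begin{equation}
\label{eq:g}
|(\varrho\partial_\varrho)^kg|\lesssim\varrho^{N-5/4-k/8}[v]_N,\qquad k\leq N+1.
\end{equation}
Substitute $2\sqrt{\tau(1-\tau)}=\sin\vartheta$. Without the relative errors $O(y)$, the integral $\int I_\lambda f\,\der t$ would equal $\mathcal Ag=\mathcal Pv$. By~\eqref{eq:g} with $k\leq1$, the difference $\mathcal Ev=\int I_\lambda f\,\der t-\mathcal Pv$ satisfies
\[
|\mathcal Ev(y)|\lesssim y^2[v]_N\int_0^{\pi/2}(y\sin\vartheta)^{N-11/8}\sin\vartheta\,\der\vartheta\lesssim y^{N+5/8}[v]_N,
\]
with constants independent of $j_0$. For large $j_0$ we can therefore solve $v+\mathcal Ev=\phi$ by a Neumann series in the supremum norm. The gain of $y^{5/8}$ gives $[v]_N\lesssim[\phi]_N$ by induction, and~\eqref{eq:g} gives the bounds for $f$.
\end{proof}

\section{Tools for open set tomography}
\label{sec:tools}

\subsection{A parametrix}

Let $\mathcal B\subset\Ch$ be the finite set of chords of the links in $\mathcal N$. By definition~\ref{def:foc}(1) it splits into maximal finite chains of consecutive chords. For small $r$, the \emph{$r$-tube} of a chain consists of the Euclidean trajectories with the same number of chords whose endpoints and reflection points are at distance less than $r$ from those of the chain. Let $Z_r\subset\Ch$ consist of the chords of these trajectories, together with the chords having both ends at distance less than $r$ from one point of $P$. Put
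\[
V_r=\iota_0(Z_r)\cup\kappa_0(Z_r),\qquad
\Y_r=\{e\text{ on }\Ch: e\text{ is flat, symmetric, and zero on }Z_r\}.
\]
We cannot correct errors on $Z_r$, so we must never create any.

\begin{proposition}
\label{prop:par}
There is $r_*>0$ with the following property. Let $r\leq r_*$, and let $\lambda$ be small and vanish near the chords in $Z_{2r}$. Then on $\Y_r$ there are a tame operator $\mathcal Q_\lambda:e\mapsto(u,f)$ and a smoothing operator $\K_\lambda$ with $\D_\lambda\mathcal Q_\lambda=1-\K_\lambda$, such that:
\begin{enumerate}
\item $f$ is supported in $\Omega_\delta$, and $\K_\lambda e\in\Y_{2r_*}$.
\item $u$ vanishes over a neighborhood of $P$ depending only on $r$. If $e\in\Y_{r'}$ with $r\leq r'\leq2r$, then $u$ vanishes on $V_{r'}$.
\item $\|\K_0e\|_s\lesssim\|e\|_0$, and for fixed $e$ we have $\K_\lambda e\to\K_0e$ uniformly as $\|\lambda\|_d\to0$.
\end{enumerate}
\end{proposition}
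\begin{proof}
We work with complex functions and take real parts at the end.

\emph{Short chords.} We split $e$, on short counterclockwise chords, into pieces $e^\Gamma$ indexed by the components $\Gamma$ of $\partial\Omega\setminus P$. Near a point of $P$, taken as the origin of arc length, use a partition of unity homogeneous of degree zero in $(a,b)$. Choose it so that the piece given to the following arc lives in $\{b\geq|a|/2\}$, and the piece given to the preceding arc in $\{-a\geq|b|/2\}$. The pieces are smooth because $e$ vanishes on $Z_r$.

Fix $\Gamma$ and lift it. Put the origin of $t$ at a point of $\Gamma$ at distance greater than $\delta$ from $L$. Apply lemma~\ref{lma:abel} near this point to $\phi=\int e^\Gamma\der t$, obtaining $f^\Gamma$ and $v$. Let $\psi_*(y)$ equal one near zero and vanish for $y\geq e^{-j_0}$, and put $e^*=\psi_*\cdot(e^\Gamma-I_\lambda f^\Gamma)$.By Poisson summation,
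\[
\sum_{l\in\Z}e^*(t+ly,y)=\frac{\psi_*(y)}y\sum_{n\in\Z}\phi_n(y)e^{2\pi int/y},
\qquad
\phi_n=\int(e^\Gamma-I_\lambda f^\Gamma)e^{-2\pi int/y}\der t .
\]
Expand $\phi_n$ by~\eqref{eq:expand} for $n\neq0$. For $\phi_0=v-\mathcal Pv$ use the expansion of $v$. The sum becomes $\sum_\nu\hat e_\nu p_\nu$, where $\nu=(j,m,n)$ and
\[
p_\nu=y^{-1}\psi_*(y)\psi_j(y)\exp i(2\pi nt/y+m\log y).
\]
Only terms with $\mu=|n|/\eps+|m|\geq\eps^{-1/8}$ occur, where $\eps=e^{-j}$. Put $H_\nu=\mu+\eps^{-M}$. Then
\begin{equation}
\label{eq:coef}
|\hat e_\nu|\lesssim H_\nu^{-s}(\|e\|_{s^+}+\|\lambda\|_{s^+}\|e\|_d).
\end{equation}
Indeed, if $\mu\leq\eps^{-M}$ this follows from the weighted supremum bounds. Otherwise integrate by parts $s$ times in $t$ or in $\log y$, according to which of $|n|/\eps$ and $|m|$ is larger. A derivative $y\partial_y$ falling on $e^{-2\pi int/y}$ equals $-t\partial_t$, and is moved onto the other factor. For $n=0$ the derivatives of $v$ are bounded by means of $v=\phi_0+\mathcal Pv$.

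Fix a small $t_1>0$, before choosing $j_0$. Take two smooth functions of $t$ rising from $0$ to $1$, one on $[t_1,2t_1]$ and the other on $[100t_1,200t_1]$. On $\supp\psi_j$ the ranges of $t\eps/y$ over these two intervals are separated. So for one of the two functions, call it $\omega_\nu$, we have $|m-2\pi nt/y|\gtrsim\mu$ near its interval. Then
\[
w_\nu=(\omega_\nu(t+y)-\omega_\nu(t))p_\nu
\]
is a grazing packet. Since $p_\nu\circ T_\lambda=p_\nu$,
\begin{equation}
\label{eq:sweep}
e^*=q\circ T_\lambda-q+\sum_\nu\hat e_\nu w_\nu,
\qquad
q=\sum_{l\geq1}e^*\circ T_\lambda^{-l}-\sum_\nu\hat e_\nu\omega_\nu p_\nu .
\end{equation}
We have $\sum H_\nu^{-3}<\infty$. Thus $e\mapsto q$ is tame by~\eqref{eq:coef} and lemmas~\ref{lma:crit} and~\ref{lma:coord}. With $f_\nu,h_\nu$ from lemma~\ref{lma:packet}, the map $e\mapsto\sum\hat e_\nu f_\nu$ is tame and $e\mapsto\sum\hat e_\nu I_\lambda h_\nu$ is smoothing.

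We check (2) for $q$. Near the beginning of $\Gamma$ only the first sum in $q$ is present, and near its end $q=-\sum_{l\geq0}e^*\circ T_\lambda^l$. So the error is moved away from both ends. At the beginning, a chord $(a,b)$ with $e^\Gamma(a,b)\neq0$ has $b\geq r/2$, and therefore no vertex close to $P$ is crossed. Suppose that a later chord lies in $Z_{r'}$. Then the next chord $(b,b')$ has $b<b'<r'$. As $b\geq|a|/2$ and $b'-b=(1+o(1))(b-a)$, also $|a|<r'$. This is impossible for $e\in\Y_{r'}$, so no vertex in $V_{r'}$ is crossed. The other end is treated in the same way.

\emph{Chords near $\mathcal B$.} There remains the error
\[
e-\sum_\Gamma\big(I_\lambda f^\Gamma+2(e^*)^\sym\big).
\]
It is supported in a compact subset of $\Ch$ independent of $r$, and vanishes on $Z_{r'}$ if $e$ does. Fix disjoint tubes around the chains, so thin that they stay within distance $\delta/2$ of $L$ and that the chords just before and after them stay away from all the tubes.

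A chord $c\notin\mathcal B$ in such a tube lies on a link which, by definition~\ref{def:foc}(2), leaves the tube. Hence $c$ can be moved out of the tube, forwards or backwards, without crossing a vertex over $P$. The same move works near $c$ and for small $\lambda$. Using a finite partition of unity on the closed tubes minus $Z_r$, we move the whole error into a compact subset of $\Ch\setminus\mathcal B$ independent of $r$. The trajectories in the $r'$-tubes do not depend on $\lambda$, and a move crosses $V_{r'}$ only if it starts in $Z_{r'}$. So (2) is respected.

\emph{The other chords.} By definition~\ref{def:foc}(2) and lemma~\ref{lma:jac}(1), each covector over this compact set can be moved along its link to a chord where it focuses in $\Omega$ at distance greater than $\delta$ from $L$. By compactness finitely many such moves suffice, after we split the directions into finitely many cones and the chords into small open sets.

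On each of these open sets, expand the corresponding piece of the error in a Fourier series in $(a,b)$ multiplied by a fixed cutoff. The coefficients obey~\eqref{eq:coef}. Move each term according to the cone containing its frequency. It becomes an interior packet, to which we apply lemma~\ref{lma:packet}. (The constant term is written as $(Ae^{-iS})e^{iS}$ with any admissible $S$.) The sums are estimated as before. The vertices crossed lie in a compact subset of $\An$ which is independent of $r$ and contains no vertex over $P$ and no vertex of a chord in $\mathcal B$. Choose $r_*$ so that $V_{2r_*}$ avoids this set and the chords in $Z_{2r_*}$ stay within distance $\delta/2$ of $L$.

Collect the functions $f$ and, through~\eqref{eq:qu}, the functions $u$ with the appropriate sign. This defines $\mathcal Q_\lambda$. The terms $I_\lambda h$ form $\K_\lambda e$, and (1) and (2) hold. By the last bound of lemma~\ref{lma:abel}, all coefficients are $\lesssim H^d\|e\|_0$. For $\lambda=0$ the functions $h$ are $O(H^{-\infty})$, which gives the first part of (3). The second holds because the series for $\K_\lambda e$ converges uniformly in $\lambda$ and each term is continuous in $\lambda$.
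\end{proof}

\subsection{There is no obstruction}

Let $Y_r$ be the completion of $\Y_r$ in a norm $\|\cdot\|_{d_0}$, where $d_0$ is the index on $e$ in the smoothing estimate. Then $\K_\lambda$ is compact on $Y_r$ and maps it into $\Y_{2r_*}$. So $(1-\K_0)\Y_r$ has finite codimension in $\Y_r$ and is relatively closed for this norm. For the nonlinear problem even a finite dimensional cokernel has to be excluded.

Let $\mathcal X$ be the space of flat pairs $(u,f)$ such that $f$ vanishes near $L$, and $u$ is odd and vanishes on some $V_r$ and over some neighborhood of $P$.

\begin{lemma}
\label{lma:onto}
The operator $\D_0$ maps $\mathcal X$ onto $\bigcup_r\Y_r$.
\end{lemma}
\begin{proof}
Let $\omega$ be a linear functional on $\bigcup_r\Y_r$ annihilating $\D_0\mathcal X$. We show that $\omega=0$. By the remark above it is continuous on $\Y_{r_*}$. For every $r$ we have $\omega=\omega\circ\K_0$ on $\Y_r$, so $|\omega(e)|\leq C_r\|e\|_0$ there. The last step of the preceding proof shows that the localized Fourier transform of $\omega$ decays rapidly near each chord outside $\mathcal B$. Hence $\omega(e)=\int ew$ for a smooth symmetric function $w$ on $\Ch\setminus\mathcal B$ which is integrable outside each $Z_r$. Integrals over $\Ch$ are taken with respect to the $T_0$-invariant measure $\der a\,\der\zeta$.

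Testing with $u$ shows that $w\circ T_0=w$ on a dense set, hence wherever both sides are defined. Since the chains in $\mathcal B$ are finite, this identity extends $w$ to a smooth invariant function on $\Ch$. During one turn, a trajectory of short chords spends comparable numbers of steps over any two fixed arcs. Averaging over a turn on each dyadic band of $\eta$ shows that $w$ is integrable on the short chords near $P$ too. So $w\in L^1(\Ch)$.

Testing with $f$ and using dominated convergence, we get $\int wI_0f=0$ for all $f\in C(\bar\Omega)$. Invariance gives $\int wI_0(XU)=0$ for every $U\in C^\infty(\bar\Omega\times S^1)$ whose boundary values are unchanged by reflection.

We claim that every real trigonometric polynomial in $\theta$ with even modes and smooth coefficients is of the form $XU+f$. Here $X=e^{i\theta}\partial+e^{-i\theta}\bar\partial$. For odd $k\geq1$, the function $U=2\operatorname{Re}(\bar ve^{ik\theta})$ is unchanged by reflection if $ve^{-ik\varphi}$ is real on $\partial\Omega$. By descending induction on the degree, it suffices to solve $\bar\partial v=v_0$ with this boundary condition for any smooth $v_0$.

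Let $\Phi$ map $\Omega$ conformally onto the unit disk. On the boundary, $i\Phi/\Phi'$ is a positive multiple of $e^{i\varphi}$. Take any smooth solution $v_1$ of $\bar\partial v_1=v_0$ and put $v=v_1+(i\Phi/\Phi')^kv_2$. The boundary condition prescribes the imaginary part of the holomorphic function $v_2$ on $\partial\Omega$, which is always possible. This proves the claim.

By uniform approximation, $\int wI_0h=0$ for every continuous $h$ which is even in the direction. Taking $h=(e/\ell_0)^\sharp$ with symmetric $e\in C_c^\infty(\Ch)$ gives $w=0$.
\end{proof}

\subsection{The right inverse}

\begin{proposition}
\label{prop:inv}
There are $r>0$, a relatively open set $U\subset\bar\Omega\setminus\Omega_\delta$ containing $L$ and the chords in $Z_{2r}$, and an open set $E$ with $P\subset E\subset U\cap\partial\Omega$, such that the following holds. For all small $\lambda$ vanishing on $U$ there is a tame operator $R_\lambda:e\mapsto(u,f)$ on $\Y_r$ with $\D_\lambda R_\lambda=1$. The function $f$ vanishes on a fixed neighborhood of $\bar U$, and $u$ vanishes over a fixed neighborhood of $\bar E$. If $e\in\Y_{r'}$ with $r\leq r'\leq2r$, then $u$ vanishes on $V_{r'}$.
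\end{proposition}
\begin{proof}
Apply proposition~\ref{prop:par} with radius $r_*$, and lemma~\ref{lma:onto} to a finite dimensional complement of $(1-\K_0)\Y_{r_*}$. We obtain a subspace $\mathcal X_0\subset\mathcal X$ with $\D_0\mathcal X_0=\Y_{r_*}$, whose elements satisfy the vanishing conditions with common neighborhoods. Choose $U$ and $r\leq r_*/2$ so that $\bar U$ misses $\Omega_\delta$, and so that in $\mathcal X_0$ all $f$ vanish near $\bar U$ and all $u$ vanish on $V_{2r}$.

Now use proposition~\ref{prop:par} with radius $r$. The operator $1-\K_0$ on $Y_r$ has index zero, and its range together with $\Y_{r_*}$ spans $Y_r$. So there is a continuous finite rank map $\mathcal Q':Y_r\to\mathcal X_0$ for which $1-\K_0+\D_0\mathcal Q'$ is invertible. The operator $\K'_\lambda=\K_\lambda-\D_\lambda\mathcal Q'$ is smoothing and takes values in $\Y_{2r}$.

For small $\lambda$ the operators $1-\K'_\lambda$ are uniformly bounded below. Otherwise there would be $\lambda_n\to0$ and unit vectors $e_n$ with $e_n-\K'_{\lambda_n}e_n\to0$. By the smoothing estimate a subsequence of $e_n$ converges, and by proposition~\ref{prop:par}(3) its limit is in the kernel of $1-\K_0'$, a contradiction. Having index zero, the operators are uniformly invertible.

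If $e'=(1-\K'_\lambda)^{-1}e$, then $e'=e+\K'_\lambda e'$. So $e\mapsto e'$ is tame and preserves each $\Y_{r'}$. Put $R_\lambda e=(\mathcal Q_\lambda+\mathcal Q')e'$ and take $E$ small enough.
\end{proof}

\section{Tomography of attenuation}
\label{sec:lin}

\begin{proof}[Proof of theorem~\ref{thm:lin}]
By proposition~\ref{prop:gen} we may assume that $(\Omega,P)$ is focusing. Take $r$, $U$, $E$ from proposition~\ref{prop:inv}. Let $F$ be the space of flat $f$ vanishing on $U$ such that $\D_0(u,f)=0$ for some odd flat $u$ vanishing on $V_{2r}$ and over $E$. Its elements have vanishing broken ray transform. We must show that $\dim F=\infty$.

Fix a very short chord $c$ such that $c$ and $T_0^{-1}c$ are at distance greater than $\delta$ from $L$. Let $q_\mu=A\cos(\mu\eta)$, where $A\not\equiv0$ is supported close to $c$. The covectors $\der\eta$ at $c$ and $\der(\eta\circ T_0)$ at $T_0^{-1}c$ focus near the midpoints of these chords, by the computation in the proof of lemma~\ref{lma:packet}. So $q_\mu$ and $q_\mu\circ T_0$ are real parts of interior packets. Let $u_\mu$ correspond to $q_\mu$ by~\eqref{eq:qu}. Lemma~\ref{lma:packet} gives $f_\mu$ such that $e_\mu=\D_0(u_\mu,f_\mu)$ lies in $\Y_{2r}$ and is $O(\mu^{-\infty})$ in every norm.

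The pair $(u_\mu,f_\mu)-R_0e_\mu$ is annihilated by $\D_0$. Its second component $\tilde f_\mu$ belongs to $F$, and
\[
I_0\tilde f_\mu=(q_\mu\circ T_0-q_\mu)^\sym+O(\mu^{-\infty}).
\]
The four terms on the right have disjoint supports. So as $\mu\to\infty$ these functions tend to zero weakly but not strongly in $L^2(\Ch)$. This is impossible in a finite dimensional space.
\end{proof}

\section{Tomography of sound speed}
\label{sec:nonlin}

Conjugating the billiard map corresponds to evolving its generating function by a Hamilton--Jacobi equation. Let $G$ be a symmetric function on $\bar\Ch$ with $G-\ell_0$ flat, and define $\iota_G$, $\kappa_G$ from $G$ as $\iota_\lambda$, $\kappa_\lambda$ were defined from $\ell_\lambda$. Let $u$ be odd and flat on $\An$, extended by zero to $|\zeta|\geq1$. We denote by $G^u$ the solution at $\tau=1$ of
\begin{equation}
\label{eq:HJ}
\partial_\tau G_\tau=u(a,\partial_aG_\tau)+u(b,\partial_bG_\tau),\qquad G_\tau|_{\tau=0}=G.
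\end{equation}

\begin{lemma}
\label{lma:HJ}
If $\|G\|_{C^3}$ is bounded and $\|u\|_{C^4}$ is small, then $G^u$ exists, is symmetric, and has the following properties.
\begin{enumerate}
\item $\|G^u-\ell_0\|_s\lesssim1+\|G-\ell_0\|_s+\|u\|_{s+1}$ and $\|G^u-G\|_{C^3}\lesssim(1+\|G\|_{C^4})\|u\|_{C^4}$.
\item If $e=G-\ell_\lambda$ and $f$ is flat and small, then
\[
\|G^u-\ell_{\lambda+f}-e+\D_\lambda(u,f)\|_0\lesssim(\|e\|_2+\|u\|_2+\|f\|_2)^2.
\]
\item If $G=\ell_0$ on $Z_{r'}$ and $u=0$ on $V_{r'}$, then $G^u=\ell_0$ on $Z_{r'}$.
\item Let $\Psi^\tau$ be the flow of $-u_\zeta\partial_a+u_a\partial_\zeta$. Put $\Psi=\Psi^1$ and $\Phi=\int_0^1(u-\zeta u_\zeta)\circ\Psi^\tau\der\tau$. For each chord $c$ there is a chord $c'$ with
\[
\iota_{G^u}c'=\Psi\iota_Gc,\quad\kappa_{G^u}c'=\Psi\kappa_Gc,\quad G^u(c')=G(c)+\Phi(\kappa_Gc)-\Phi(\iota_Gc).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $u$ is odd, the characteristics of~\eqref{eq:HJ} move both $(a,-\partial_aG)$ and $(b,\partial_bG)$ by $\Psi^\tau$. They are stationary at $\partial\bar\Ch$. The induced map of $\bar\Ch$ is $C^1$ close to the identity, hence a diffeomorphism. So the method of characteristics gives a unique smooth solution together with (3) and (4). Uniqueness gives symmetry.

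The $C^s$ bounds in (1) are the standard ones for flows, compositions and inverses; for the second bound, integrate~\eqref{eq:HJ}. The function $G_\tau-\ell_0$ is flat and bounded in $C^3$, so $|\der G_\tau-\der\ell_0|\lesssim\varrho^2$. Therefore $|\partial_\tau G_\tau|\lesssim\varrho^{Ms}\|u\|_s$, which is the weighted bound. Part (2) is Taylor's formula, since the derivative of $\ell_\lambda$ in the direction $f$ is $I_\lambda f$.
\end{proof}

We now fix $d$ so large that all previous estimates hold and $\|R_\lambda e\|_2\lesssim\|e\|_d$, and then take $M=20d$. The loss of derivatives is thus a small fraction of the order. That Newton's method tolerates such a loss was observed in~\cite{LZ}; we give the iteration in full.

To define smoothing operators $\mathcal S_\Lambda$ on $\Omega$ and $\An$, first multiply by a cutoff in $\Lambda^{1/M}\varrho$ which vanishes below $1$ and equals one above $2$. Then convolve with a radial Schwartz kernel of scale $\Lambda^{-1}$ whose Fourier transform is one near the origin, smoothly truncated at radius $\Lambda^{-1/2}$. The truncation changes the kernel by $O(\Lambda^{-\infty})$. Using~\eqref{eq:decay}, we get
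\begin{equation}
\label{eq:smooth}
\|\mathcal S_\Lambda v\|_{s'}\lesssim\Lambda^{s'-s}\|v\|_s\quad(s'\geq s),\qquad\|v-\mathcal S_\Lambda v\|_0\lesssim\Lambda^{-s}\|v\|_s.
\end{equation}
These operators preserve oddness in $\zeta$ and enlarge supports by at most $\Lambda^{-1/2}$.

\begin{proof}[Proof of theorem~\ref{thm:nonlin}]
Let $f\in F$, with $u$ as in the definition of $F$. Start from $\lambda_0=\sigma f$ and $G_0=\ell_0^{\sigma u}$, and define
\begin{gather*}
e_n=G_n-\ell_{\lambda_n},\qquad(u_n,f_n)=\mathcal S_{\Lambda_n}R_{\lambda_n}e_n,\\
G_{n+1}=G_n^{u_n},\qquad\lambda_{n+1}=\lambda_n+f_n,\qquad\Lambda_{n+1}=\Lambda_n^{3/2}.
\end{gather*}
By lemma~\ref{lma:HJ}(2), $\|e_0\|_0\leq C\sigma^2$. Fix $k\geq d+4$ and a large exponent $\alpha$, and define $\Lambda_0$ by $\Lambda_0^{-\alpha}=C\sigma^2$. We show by induction that, for small $\sigma$, the iteration is well defined and
\begin{equation}
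\label{eq:ind}
\|e_n\|_0\leq\Lambda_n^{-\alpha},\qquad
\|e_n\|_d+\|(u_n,f_n)\|_k+\|G_{n+1}-G_n\|_{C^3}\leq\Lambda_n^{-3\alpha/4}.
\end{equation}
The second bound, for the earlier steps, keeps $\|\lambda_n\|_d$ small and $\|G_n\|_{C^3}$ bounded.

\emph{Supports.} Suppose that $G_n=\ell_0$ on $Z_{r_n}$ with $r\leq r_n\leq2r$, starting from $r_0=2r$, and that $\lambda_n=0$ on $U$. Then $e_n\in\Y_{r_n}$. The maps $\iota_0^{-1}$ and $\kappa_0^{-1}$ are H\"older continuous with exponent $1/2$, so $u_n$ vanishes on $V_{r_{n+1}}$ for $r_{n+1}=r_n-C\Lambda_n^{-1/4}$. Lemma~\ref{lma:HJ}(3) gives $G_{n+1}=\ell_0$ on $Z_{r_{n+1}}$. For large $\Lambda_0$ all $r_n$ exceed $r$, all $f_n$ vanish on $U$, and all $u_n$ vanish over $E$.

\emph{High norms.} Put $B_n(s)=1+\|G_n-\ell_0\|_s+\|\lambda_n\|_s$. We have $\|e_n\|_s\lesssim B_n(s+d)$. Let $s\geq60d$ be a multiple of $10$. Then $(0.9s)^++d\leq s$, so
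\[
\|R_{\lambda_n}e_n\|_{0.9s}\lesssim B_n(s)\qquad\text{whenever }\|e_n\|_d\leq1 .
\]
By~\eqref{eq:smooth} and lemma~\ref{lma:HJ}(1), each completed step satisfies $B_{j+1}(s)\leq C_s\Lambda_j^{0.1s+1}B_j(s)$. Since $\prod_{j<n}\Lambda_j\leq\Lambda_n^2$ and $C_s^n\lesssim\Lambda_n$, we obtain
\begin{equation}
\label{eq:high}
B_n(s)\lesssim\Lambda_n^{0.2s+3},
\end{equation}
with constants independent of $n$ and $\sigma$.

\emph{Low norms.} Put $b=12d+3$, so that $B_n(60d)\lesssim\Lambda_n^b$. Assume the first bound in~\eqref{eq:ind}. Interpolation between the norms of order $0$ and $10d$ gives $\|e_n\|_d\lesssim\Lambda_n^{b-0.9\alpha}$. The left side of the second bound is then $\lesssim\Lambda_n^{k+2b-0.9\alpha}$, which proves that bound when $\alpha$ and $\Lambda_0$ are large. Next, lemma~\ref{lma:HJ}(2), \eqref{eq:smooth} and~\eqref{eq:high} give
\begin{equation}
\label{eq:quad}
\|e_{n+1}\|_0\lesssim\|e_n\|_d^2+\Lambda_n^{-0.9s}B_n(s)\lesssim\Lambda_n^{2b-1.8\alpha}+\Lambda_n^{3-0.7s}\lesssim\Lambda_n^{-1.7\alpha},
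\end{equation}
provided that $\alpha\geq20b$ and $s$ is large. For large $\Lambda_0$ this is at most $\Lambda_{n+1}^{-\alpha}$. The induction is complete.

\emph{The limit.} The computation~\eqref{eq:quad} also shows that $\|e_n\|_0=O(\Lambda_n^{-\alpha'})$ implies $\|e_n\|_0=O(\Lambda_n^{-17\alpha'/15})$ for every $\alpha'\geq\alpha$. Hence $\|e_n\|_0=O(\Lambda_n^{-\infty})$. By~\eqref{eq:high} and interpolation, $e_n$, $u_n$ and $f_n$ are $O(\Lambda_n^{-\infty})$ in every norm. So $\lambda_n$ converges to a smooth flat function $\lambda$, and $G_n\to\ell_\lambda$ in $C^\infty$. By~\eqref{eq:ind},
\[
\|\lambda-\sigma f\|_k\lesssim\sigma^{3/2}.
\]
Letting $k$ grow slowly enough as $\sigma\to0$, we get solutions $\lambda=\lambda_\sigma$ with $\lambda_\sigma/\sigma\to f$ in $C^\infty$.

Compose the maps of lemma~\ref{lma:HJ}(4) for $\sigma u,u_0,u_1,\dots$, and add up the corresponding functions $\Phi$ along these compositions. Both converge in $C^\infty$, to a diffeomorphism $\Psi$ of $\An$ close to the identity and to a function $\Phi$. Write $\tilde T_\lambda=\kappa_\lambda\circ\iota_\lambda^{-1}$ for the billiard map on $\An$, and $\tilde\ell_\lambda=\ell_\lambda\circ\iota_\lambda^{-1}$ for the time until the next reflection. In the limit,
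\begin{equation}
\label{eq:conj}
\tilde T_\lambda\circ\Psi=\Psi\circ\tilde T_0,\qquad\tilde\ell_\lambda\circ\Psi=\tilde\ell_0+\Phi\circ\tilde T_0-\Phi,
\end{equation}
and over $E$ we have $\Psi=\mathrm{id}$ and $\Phi=0$.

Let $z\in\An$ lie over $E$. Then $\tilde T_\lambda^nz=\Psi\tilde T_0^nz$ for all $n$. Since $\Psi$ is a bijection fixing every point over $E$, the point $\tilde T_\lambda^nz$ lies over $E$ if and only if $\tilde T_0^nz$ does, and in that case the two coincide. Summing the second identity in~\eqref{eq:conj} shows that the two travel times differ by $\Phi(\tilde T_0^nz)-\Phi(z)=0$. Thus the travel time data agree.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:length}]
Let $P$ be one point and take $0\neq f\in F$. For small $\sigma$ the function $\lambda_\sigma$ is flat and nonzero, so the curvature of $g_{\lambda_\sigma}$ does not vanish identically. The first identity in~\eqref{eq:conj} is the conjugacy. The second, summed over a periodic orbit, gives the equality of lengths.
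\end{proof}

\end{document}
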